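\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\ca}{$\mathrm{C}^*$-algebra}
\newcommand{\stHom}{${}^*$-homomorphism}

\title{Compositions of pure ${}^*$-homomorphisms and $\Z$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

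\begin{document}

\begin{abstract}
We prove that every composition of three pure \stHom{s} between separable nuclear \ca{s} factors, in the ultrapower of its codomain, through the $\Z$-stabilization of its domain. This answers a question of Bosa and Vilalta in the nuclear setting.

Nothing is assumed about units, ideals, traces or fullness, and only one of the four algebras needs to be nuclear.
\end{abstract}
\maketitle

\section{Introduction}

Absorption of the Jiang--Su algebra $\Z$ is the regularity condition on which the classification of nuclear \ca{s} rests. Its counterpart in the Cuntz semigroup is Winter's \emph{pureness} \cite{Win}, the combination of almost unperforation and almost divisibility. Every $\Z$-stable \ca{} is pure \cite{Ror04}, and the converse for separable nuclear algebras has recently been established. The simple case is proved in \cite{EHSSTW} and, together with \cite{Thi}, completes the Toms--Winter conjecture. A proof that does not assume simplicity is given in \cite{OA1}.

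Since algebras are classified through their morphisms, one would like to have the same principle for maps. For this purpose, Bosa and Vilalta \cite{BV} introduced \emph{pure \stHom{s}} (see Paragraph~\ref{pgr:pure}). Writing $\iota\colon B\to B_\omega$ for the inclusion in an ultrapower, their main problem includes the following.

\begin{qst}[{\cite[Questions~1.2 and 3.10]{BV}}]\label{qst:BV}
Is there a number $n$ such that, whenever $\theta$ is a composition of $n$ pure \stHom{s}, $\iota\theta$ factors through a pure \ca{} up to Murray--von Neumann equivalence?
\end{qst}

They also ask when the intermediate algebra can be taken to be $\Z$-stable \cite[Question~5.10]{BV}. They show that two maps are enough to factor the induced morphism of Cuntz semigroups, and they lift this factorization for unital maps from an AF-algebra to an algebra of stable rank one \cite[Theorem~5.7, Proposition~5.8]{BV}. Our main result gives a factorization whenever the composition passes through a nuclear algebra.

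\begin{thm}[cf.\ \ref{thm:main}]\label{thm:intro}
Let $\theta_1\colon A\to A_1$ and $\theta_2\colon A_1\to D$ be almost divisible \stHom{s}, and let $\theta_3\colon D\to B$ be an almost unperforated \stHom{}. Assume that $A$ is separable and that $D$ is nuclear. Then there is a \stHom{} $\Theta$ making the following diagram commute:
\[
\xymatrix{
A \ar[rr]^{\iota\theta_3\theta_2\theta_1} \ar[rd]_{-\otimes 1} && B_\omega \\
& A\otimes\Z \ar[ru]_{\Theta}
}
\]
In particular, Question~\ref{qst:BV} has a positive answer for separable nuclear \ca{s}, with $n=3$.
\end{thm}

Taking all three maps to be the identity recovers the $\Z$-stability of separable nuclear pure \ca{s}. Taking only the first two to be the identity gives a statement about a single map with an arbitrary codomain.

\begin{cor}[cf.\ \ref{cor:single}]
Let $A$ be a separable nuclear \ca{} with almost divisible Cuntz semigroup. A \stHom{} $\theta\colon A\to B$ is almost unperforated if and only if $\iota\theta$ extends to $A\otimes\Z$.
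\end{cor}

Theorem~\ref{thm:intro} is not a formal consequence of the results for algebras. In a pure algebra one may divide and compare the elements produced by earlier divisions and comparisons, as often as needed. For maps, each such step moves us to the next algebra, so only a fixed number of them is available. We therefore build all the approximately central structure inside $D$, where we have no comparison and know only some elements to be divisible, and we use comparison once, at the very end. The missing regularity is replaced by exactness, through the random matrix theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}. The following by-product illustrates how divisibility then spreads to elements that were not assumed to have it.

\begin{thm}[cf.\ \ref{prp:halving}]
Let $D$ be a separable unital exact \ca{} containing $\Z$ unitally. Then every full hereditary subalgebra of $D$ contains a full square-zero element.
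\end{thm}

Sections~\ref{sec:halving} and \ref{sec:norm} produce approximately central order-zero maps that are visible in every irreducible representation. Section~\ref{sec:trace} produces such maps that are large in every trace. The two families are combined in Section~\ref{sec:main}.

This overall plan, including the order in which the two families are chosen and the final use of Gabe's domination theorem \cite{Gab}, is that of \cite{OA1}, and it has its roots in \cite{MS}. From \cite{OA2}, which treats weakly purely infinite algebras, we borrow the use of exactness to prevent cancellation in quotients and the idea of separating hereditary subalgebras with a graph. The convexity argument in Lemma~\ref{lma:convex} follows \cite{HKW,BCW}. The main new ingredients are the encoding in Lemma~\ref{lma:perturb} and the constructions in Lemmas~\ref{lma:spread}, \ref{lma:symmetry} and \ref{lma:Haar}, none of which uses comparison.

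\section{Preliminaries}

\begin{pgr}[Cuntz comparison]\label{pgr:Cu}
We refer to \cite{APT} for the Cuntz semigroup $\Cu(D)$. For $b\in D_+$ and $\delta\geq0$ we abbreviate $b_\delta=(b-\delta)_+$ when no confusion with an index can arise. We write $\her(b)=\overline{bDb}$, and $p_b\in D^{**}$ for the support projection of $b$. Ideals are closed and two-sided, $\Id(x)$ is the ideal generated by $x$, and $\|x\|_P$ is the norm of $x$ in $D/P$.

Suppose that $n[b]\leq m[c]$, and let $g\in\her(b_\delta)_+$ with $\delta>0$. Then there are $\gamma>0$ and an $m\times n$ matrix $W$ such that
\begin{equation}\label{eq:witness}
W^*W=1_n\otimes g,\quad\text{and the entries of $W$ lie in }\overline{c_\gamma D}.
\end{equation}
Indeed, \cite[Proposition~2.4]{Ror92} gives such a matrix for $b_{\delta/2}$ in place of $g$, and one multiplies it on the right by $f(b)g^{1/2}$ for a suitable function $f$.

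We fix a free ultrafilter $\omega$ on $\NN$. By the $\eps$-test we mean \cite[Lemma~A.1]{Kir}.
\end{pgr}

\begin{pgr}[Pure maps]\label{pgr:pure}
Let $\theta\colon D\to B$ be a \stHom{} and put $\varphi=\Cu(\theta)$. Following \cite[Definition~3.2]{BV}, $\theta$ is \emph{almost unperforated} if $(m+1)x\leq my$ implies $\varphi(x)\leq\varphi(y)$. It is \emph{almost divisible} if, given $x'\ll x$ and $k\in\NN$, some $z\in\Cu(B)$ satisfies $kz\leq\varphi(x)$ and $\varphi(x')\leq(k+1)z$. It is \emph{pure} if it has both properties.

A \emph{trace} on $D$ is a lower semicontinuous tracial weight $\tau\colon D_+\to[0,\infty]$, and $d_\tau(b)=\lim_n\tau(b^{1/n})$. If $D$ is exact and $\theta$ is almost unperforated, then
\begin{equation}\label{eq:compare}
2d_\tau(b)\leq d_\tau(c)\text{ for every trace }\tau\quad\Longrightarrow\quad\theta(b)\precsim\theta(c).
\end{equation}
This is because every functional on $\Cu(D)$ has the form $d_\tau$ \cite[Proposition~4.2, Remark~4.3]{ERS}, so that for each $\delta>0$ there is $m$ with $(m+1)[b_\delta]\leq m[c]$; see \cite[Section~5.2]{APT}.
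\end{pgr}

\begin{dfn}\label{dfn:div}
An element $a\in D_+$ is \emph{divisible} if, for all $0\leq s<s'$ and $k\in\NN$, there is $z\in D_+$ with
\[
k[z]\leq[a_s]\quad\text{and}\quad[a_{s'}]\leq(k+1)[z].
\]
It is \emph{twice divisible} if $z$ can always be chosen divisible.
\end{dfn}

Both properties pass to cut-downs and to quotients. If $\theta_1$ and $\theta_2$ are almost divisible, then every positive element in the image of $\theta_2\theta_1$ is twice divisible. To see this, note that the class provided by $\theta_1$ can be cut down, after which it is represented in the codomain of $\theta_1$ itself. The image of this representative under $\theta_2$ is divisible.

\begin{pgr}[Cones]
A \emph{cone} is a cpc.\ order-zero map defined on a finite-dimensional \ca{}. We use the structure theorem and the functional calculus $f(\rho)$ of \cite{WZ}. Cones lift along quotient maps, and cpc.\ maps on $M_k$ that are close enough to being of order zero are close to cones; see \cite[Section~2]{KW}.
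\end{pgr}

The next lemma is a variant of \cite[Lemma~7.6]{KR}.

\begin{lma}\label{lma:join}
Let $\Phi_1,\Phi_2$ be cones on $M_k$ with commuting ranges. Then there is a cone $\Phi$ on $M_k$, with values in the \ca{} that they generate, such that
\[
1-\Phi(1)=(1-\Phi_1(1))(1-\Phi_2(1)),
\]
and such that $\Phi(m)v=\Phi_1(m)v$ whenever $\Phi_1(1)v=v$.
\end{lma}
\begin{proof}
It suffices to treat the universal case. There, $\Phi_1(m)=s\,m\otimes1$ and $\Phi_2(m)=t\,1\otimes m$ generate the algebra of continuous functions $f\colon[0,1]^2\to M_k\otimes M_k$ with $f(s,0)\in M_k\otimes1$, $f(0,t)\in1\otimes M_k$ and $f(0,0)=0$. Take a unitary path $(u_\lambda)_{\lambda\in[0,1]}$ from $1$ to the flip, and set
\[
\Phi(m)(s,t)=(s+t-st)\,u_\lambda(m\otimes1)u_\lambda^*,\qquad\lambda=\frac{(1-s)t}{s+t-st}.
\]
The last assertion holds because $\Phi(m)-\Phi_1(m)$ vanishes at $s=1$.
\end{proof}

Apart from \eqref{eq:compare} and Gabe's theorem, exactness enters only through the following estimate.

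\begin{lma}\label{lma:HT}
Let $D$ be exact, let $r\geq2$ and $M\in\NN$, and consider finitely many tuples $(z_1,\ldots,z_r)$ in $D$ with $\|z_j\|\leq C$. For all large $K$ there are unitaries $u_1,\ldots,u_r\in M_K$ such that each of the tuples satisfies
\[
\Big\|\sum_{j=1}^r z_j\otimes u_j^l\Big\|\leq2C\sqrt r+\tfrac12\qquad(1\leq|l|\leq M).
\]
\end{lma}
\begin{proof}
Let $g_1,\ldots,g_r$ be free generators of $\mathbb F_r$. By \cite[Theorem~8.2]{HT}, there are unitaries $u_{j,K}\in M_K$ such that $\lambda(g_j)\mapsto(u_{j,K})_K$ defines a \stHom{} $C^*_r(\mathbb F_r)\to\prod M_K/\bigoplus M_K$. Since $D$ is exact,
\[
\limsup_K\Big\|\sum_jz_j\otimes u_{j,K}^l\Big\|\leq\Big\|\sum_jz_j\otimes\lambda(g_j^l)\Big\|.
\]
The elements $g_1^l,\ldots,g_r^l$ are free, so the right-hand side is at most $2C\sqrt r$ by \cite[Proposition~1.1]{HP}.
\end{proof}

In the opposite direction, any cone $\sigma$ on $M_K$ of norm one satisfies
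\begin{equation}\label{eq:big}
\Big\|\sum_{j=1}^r\sigma(\overline{u_j})\otimes u_j\Big\|=\Big\|\sum_{j=1}^r\overline{u_j}\otimes u_j\Big\|=r.
\end{equation}
To play these estimates against each other, we \emph{truncate} elements. The truncation of $z$ at level $C$ is $zf(|z|)$, where $f(\lambda)=\min\{1,C/\lambda\}$. It has norm at most $C$, and it agrees with $z$ in every quotient in which $z$ has norm at most $C$.

\section{Halving full elements}\label{sec:halving}

In this section we show that a hereditary subalgebra which dominates a twice divisible element contains cones of every size that still dominate it; see Proposition~\ref{prp:halving}. The key step is the perturbation result in Lemma~\ref{lma:perturb}.

\begin{pgr}[Full elements]\label{pgr:full}
Throughout the section, $D$ is separable and exact, $a\in D_+$ is twice divisible, and $t>0$. The set
\[
\Omega=\Omega(a,t)=\{P\in\Prim(D):\|a\|_P\geq t\}
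\]
is compact. We say that $x\in D$ is \emph{$(a,t)$-full}, or just \emph{full}, if it lies in no $P\in\Omega$. Equivalently, $\|a\|_{\Id(x)}<t$; equivalently, $[a_s]\leq m[x^*x]$ for some $s<t$ and $m\in\NN$. Fullness is an open condition, and it passes to small cut-downs. The standing assumptions pass to quotients of $D$, so each result below can also be applied \emph{modulo an ideal}.

A cone $\sigma$ on $M_K$ is \emph{full} if $\sigma(e_{11})d=d$ for some full $d\in D_+$. In that case $\sigma$ has norm one modulo each $P\in\Omega$. If $\sigma(e_{11})$ is a full element, then $f(\sigma)$ is a full cone for a suitable $f$.

If $b$ is full and divisible, then $\her(b)$ contains a full cone on $M_K$ for every $K$. Indeed, there is a full $z$ with $K[z]\leq[b]$. Applying \eqref{eq:witness} to a full contraction $g\in\her(z_\delta)_+$ gives a row $W$, and $m\mapsto WmW^*$ is a cone with full corner.
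\end{pgr}

\begin{lma}\label{lma:local}
Let $b\in D_+$ be full and let $m\in\NN$. Then there are finitely many cones $\rho_l\colon M_m\to\her(b)$ such that $\sum_l\rho_l(e_{11})$ is full.
\end{lma}
\begin{proof}
Otherwise, by compactness, some $P\in\Omega$ contains the ranges of all cones $M_m\to\her(b)$. By Zorn's lemma we may take $P$ maximal among the ideals modulo which $a$ has norm at least $t$; such an ideal is primitive. Let $\pi$ be an irreducible representation with kernel $P$.

By Kadison transitivity and the liftability of cones, $\pi(\her(b))$ acts on a space of dimension less than $m$. It is nonzero, so $\pi(D)$ contains the compact operators. By maximality of $P$, the essential norm of $\pi(a)$ is less than $t$. Thus $\pi(a_s)$ has finite nonzero rank for some $s<t$, which contradicts the divisibility of $a$.
\end{proof}

\begin{lma}\label{lma:perturb}
Let $b,c\in D_+$ be full, let $x\in D$, and let $\eps>0$. Then there is $y\in\overline{bDc}$ such that $\|y\|<\eps$ and $b(x+y)c$ is full.
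\end{lma}
\begin{proof}
Fix $s<t$ and $m$ with $[a_s]\leq m[c]$. We first assume that there is a cone $\rho\colon M_m\to\her(b)$ such that $e=\rho(e_{11})$ is full.

Increasing $s$, we find $N$ with $[a_s]\leq N[e]$. Since $a$ is twice divisible, there is a full divisible $z$ with $5N[z]\leq[a_s]$. Choose $\delta>0$ with $z_{2\delta}$ full, and $g\in\her(z_\delta)_+$ with $gz_{2\delta}=z_{2\delta}$. We apply \eqref{eq:witness} to $[z]\leq N[e]$ and to $5N[z]\leq m[c]$. This gives $q_l\in D$ and $w_{i,l,j}\in\overline{cD}$, for $i\leq m$, $l\leq N$ and $j\leq5$, such that
\[
\sum_lq_l^*e^2q_l=g\quad\text{and}\quad\sum_iw_{i,l',j'}^*w_{i,l,j}=\delta_{ll'}\delta_{jj'}g .
\]
For contractions $g_1,\ldots,g_5\in\her(z_{2\delta})$ and for $x'\in D$, put
\[
Y(g_1,\ldots,g_5)=\sum_{i,l,j}\rho(e_{i1})q_lg_jw_{i,l,j}^*,\qquad
\Lambda_j(x')=\sum_{i,l}q_l^*\rho(e_{1i})x'w_{i,l,j}.
\]
Then $Y=Y(g_1,\ldots,g_5)$ lies in $\overline{bDc}$, and $\Lambda_j(Y)=gg_jg=g_j$. Moreover, there is $\kappa>0$, independent of the $g_j$, with $\|\kappa Y\|<\eps$.

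Let $x_j$ be the truncation of $-\Lambda_j(x)/\kappa$ at level $1$. Lemma~\ref{lma:HT} gives unitaries $u_j\in M_K$ with
\[
\Big\|\sum_jx_j\otimes u_j\Big\|\leq2\sqrt5+\tfrac12<5.
\]
Since $z_{2\delta}$ is full and divisible, there is a full cone $\sigma\colon M_K\to\her(z_{2\delta})$. Take $g_j=\sigma(\overline{u_j})$ and $y=\kappa Y$. If $b(x+y)c\in P$ for some $P\in\Omega$, then $\Lambda_j(x+y)\in P$. Hence $x_j=\sigma(\overline{u_j})$ modulo $P$ for all $j$, contradicting \eqref{eq:big}.

In general, Lemma~\ref{lma:local} gives cones $M_m\to\her(b)$ whose corners $e_1,\ldots,e_L$ have full sum. We argue by induction on $L$, for all quotients of $D$ at once. Put $e'=e_2+\cdots+e_L$. Applying the first case modulo $\Id(e')$ and lifting, we get $y_1\in\overline{bDc}$ with $\|y_1\|<\eps/2$ such that $h+e'$ is full, where $h=|b(x+y_1)c|$. Choose $\gamma>0$ with $h_\gamma+e'$ full.

The induction hypothesis gives $y_2\in\overline{bDc}$, with $\|y_2\|<\eps/2$ and $\|by_2c\|<\gamma$, such that $b(x+y_1+y_2)c$ is full modulo $\Id(h_\gamma)$. If $P\in\Omega$ does not contain $h_\gamma$, then $\|h\|_P>\gamma$, so this element is not in $P$ either.
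\end{proof}

\begin{prp}\label{prp:halving}
Let $b\in D_+$ be full. Then, for every $K$, there is a full cone $M_K\to\her(b)$.
\end{prp}
\begin{proof}
We first find a self-adjoint $h\in\her(b)$ that is nowhere scalar. Use Lemma~\ref{lma:local} with $m=2$, and put $b_l=\rho_l(e_{22})$ and $c_l=\rho_l(e_{11})$. Suppose that $h$ is self-adjoint and that
\[
\sum_{l<j}|b_lhc_l|+\sum_{l\geq j}c_l
\]
is full, as it is for $j=1$ and $h=0$. It remains full when each term of the first sum is cut down by a small $\gamma>0$. Modulo the ideal generated by these cut-downs and by the $c_l$ with $l>j$, both $b_j$ and $c_j$ are full. Lemma~\ref{lma:perturb} gives $y\in\overline{b_jDc_j}$ with $\|y\|<\gamma/2$ such that $b_j(h+y)c_j$ is full modulo that ideal. Since $b_jy^*c_j=0$, the element $h+y+y^*$ has the displayed property for $j+1$.

At the end of this process, $\sum_l|b_lhc_l|$ is full. As $b_lc_l=0$, for every $P\in\Omega$ the spectrum of $h$ in the multiplier algebra of the image of $\her(b)$ in $D/P$ has at least two points.

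Next we find two orthogonal full elements. For $\lambda\in\mathbb R$, put
\[
\ell^\lambda=(\lambda-h)_+\,b\,(\lambda-h)_+\quad\text{and}\quad u^\lambda=(h-\lambda)_+\,b\,(h-\lambda)_+,
\]
and let $c^\lambda$ be strictly positive in $\her(u^\lambda)\cap\Id(\ell^\lambda)$. For each $P\in\Omega$ there is $\lambda$ with $\ell^\lambda,u^\lambda\notin P$. Since $P$ is prime, $c^\lambda\notin P$. By compactness, $c=\sum_{\lambda\in\Lambda}c^\lambda$ is full for some finite set $\Lambda$. Choose $\delta>0$ with $c_\delta$ full, and put $c'=(\delta-c)_+\,b\,(\delta-c)_+$. Then $c'$ is orthogonal to $c_\delta$.

Given $P\in\Omega$, let $\lambda\in\Lambda$ be least with $c^\lambda\notin P$. Then $\ell^\lambda\notin P$, and $\ell^\lambda$ is orthogonal to $c^\mu$ for all $\mu\geq\lambda$. Hence $(\delta-c)_+\ell^\lambda=\delta\ell^\lambda\neq0$ modulo $P$, so $c'\notin P$. Thus $c'$ is full.

Finally, Lemma~\ref{lma:perturb} gives a full element of $\overline{c_\delta Dc'}$. It has square zero, so it yields a full cone $M_2\to\her(b)$. Repeating the argument inside the corner of this cone gives full cones on $M_{2^n}$ for every $n$, and we restrict them to $M_K$.
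\end{proof}

\section{Central cones that are large in norm}\label{sec:norm}

We now shrink two hereditary subalgebras until a given element almost vanishes between them, without losing fullness (Lemma~\ref{lma:separate}). This allows us to add up any number of locally defined approximately central cones, which we do in Proposition~\ref{prp:norm}. Throughout the section, $D$ is separable and exact.

\begin{lma}\label{lma:avoid}
In the setting of Paragraph~\ref{pgr:full}, let $b\in D_+$ be full and let $z\in D$. Then there is a contraction $S\in\her(b)$ with $\|S-z\|_P\geq1/2$ for all $P\in\Omega$.
\end{lma}
\begin{proof}
By Proposition~\ref{prp:halving}, there are a cone $\rho\colon M_{64}\to\her(b)$ and a full $d\in D_+$ with $\rho(e_{11})d=d$. Let $z_j$ be the truncation of $\rho(e_{1j})z\rho(e_{j1})$ at level $3/2$. Lemma~\ref{lma:HT} gives unitaries $u_j\in M_K$ with $\|\sum_jz_j\otimes u_j\|\leq25$. Take a full cone $\sigma\colon M_K\to\her(d)$, and set
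\[
S=\sum_j\rho(e_{j1})\sigma(\overline{u_j})\rho(e_{1j}).
\]
If $\|S-z\|_P<1/2$ for some $P\in\Omega$, then $\|\sigma(\overline{u_j})-z_j\|_P<1/2$ for all $j$. By \eqref{eq:big}, this gives $64\leq32+25$.
\end{proof}

\begin{lma}\label{lma:separate}
For $i=1,2$, let $a_i\in D_+$ be twice divisible and let $b_i\in D_+$ be $(a_i,t)$-full. Given $x\in\widetilde D$ and $\eta>0$, there are $(a_i,t)$-full elements $c_i\in\her(b_i)_+$ with $\|p_{c_1}xp_{c_2}\|\leq\eta$.
\end{lma}
\begin{proof}
Put $\gamma=1/1000$ and $\mu=(1-\gamma)^{1/2}$. It suffices to obtain the bound $\mu$ when $\|x\|\leq1$. Indeed, we can then choose $\delta$ such that the elements $(c_i-\delta)_+$ are still full, and repeat the step for them and the contraction $\mu^{-1}f(c_1)xf(c_2)$, where $f(\lambda)=\min\{1,\lambda/\delta\}$. After $n$ steps the bound is $\mu^n$.

By Proposition~\ref{prp:halving}, there are a cone $\rho\colon M_2\to\her(b_1)$ and positive contractions $e,d$ such that $\rho(e_{11})e=e$, $ed=d$, and $d$ is $(a_1,t)$-full. Write $\Omega=\Omega(a_2,t)$, and let $g\in\her(b_2)$ be a positive contraction with $\|g\|_P=1$ for all $P\in\Omega$. Put
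\[
T_1=exg,\quad T_2=\rho(e_{12})xg,\quad X=T_1T_1^*,\quad I=\Id\big((g^2-4T_1^*T_1-\tfrac14)_+\big).
\]
If $I\subseteq P\in\Omega$, then $\|X\|_P\geq3/16$. Thus $X_{1/16}$ is $(a_2,t)$-full modulo $I$. Let $k(\lambda)=1/\max\{\lambda,1/16\}$ and $z=T_2T_1^*k(X)$. Applying Lemma~\ref{lma:avoid} modulo $I$ and lifting, we get a contraction $S\in\her(X_{1/16})\subseteq\her(e)$ such that
\begin{equation}\label{eq:avoid}
\|S-z\|_P\geq\tfrac12\quad\text{whenever }I\subseteq P\in\Omega.
\end{equation}

Set $v=\rho(e_{21})S$, so that $v^2=0$, $ev=0$ and $\rho(e_{12})v=S$. The element $c_1=(1+v)d(1+v)^*$ lies in $\her(b_1)$ and is $(a_1,t)$-full. The element $R=1-(1+v)e$ satisfies $Rc_1=0$ and $\|R\|\leq3$. Consequently,
\[
x^*p_{c_1}x\leq1-\Delta,\quad\text{where }\Delta=1-x^*x+\tfrac19x^*R^*Rx.
\]
Put $h=(g\Delta g-\gamma)_+$ and $c_2=ghg$. Since $h^{1/2}g\Delta gh^{1/2}\geq\gamma h\geq\gamma h^{1/2}g^2h^{1/2}$, we have $p_{c_2}\Delta p_{c_2}\geq\gamma p_{c_2}$. Therefore $\|p_{c_1}xp_{c_2}\|\leq\mu$.

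It remains to see that $c_2$ is $(a_2,t)$-full. Suppose that $c_2\in P\in\Omega$. Then $h\in P$, so modulo $P$ we have
\[
\|xg-(1+v)T_1\|=\|Rxg\|\leq3\sqrt\gamma\quad\text{and}\quad g^2\leq gx^*xg+\gamma.
\]
As $T_1^*v=0$, it follows that $g^2\leq4T_1^*T_1+19\gamma$ modulo $P$, and hence $I\subseteq P$. Further, $\rho(e_{12})Rxg=T_2-ST_1$ and $S=SXk(X)$. Since $\|T_1^*k(X)\|\leq4$, we get
\[
\|z-S\|_P=\|(T_2-ST_1)T_1^*k(X)\|_P\leq12\sqrt\gamma<\tfrac12,
\]
contradicting \eqref{eq:avoid}.
\end{proof}

\begin{prp}\label{prp:norm}
Let $A\subseteq D$ be a sub-\ca{} whose positive elements are twice divisible in $D$. Let $F\subseteq A$ be a finite set of positive contractions, let $K\in\NN$, and let $\eta>0$. Then there is a cone $\Psi\colon M_K\to D$ with the following properties.
\begin{itemize}
\item[(i)] $\|[\Psi(m),a]\|\leq\eta\|m\|$ for all $a\in F$ and $m\in M_K$.
\item[(ii)] If $\pi$ is an irreducible representation of $D$ and $a\in F$ has $\|\pi(a)\|=1$, then some unit vector $\zeta$ satisfies $\|\pi(a)\zeta-\zeta\|\leq\eta$ and $\|\pi(\Psi(e_{11}))\zeta-\zeta\|\leq\eta$.
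\end{itemize}
\end{prp}
\begin{proof}
Let $\delta>0$ be small, depending only on $K$ and $\eta$. Let $f$ be a pure state of $A$, with GNS representation $\pi_f$ and cyclic vector $\xi$. A quasicentral approximate unit of the compact operators gives a positive contraction $h$ of finite rank with $h\xi=\xi$ and $\|[h,\pi_f(a)]\|<\delta$ for $a\in F$.

Let $\xi_1=\xi,\xi_2,\ldots,\xi_r$ be an orthonormal basis of a space containing the ranges of $h$ and of $\pi_f(a)h$ for $a\in F$. Write $k(x)\in M_r$ for the compression of $\pi_f(x)$ to this space. By Kadison transitivity there are $d_1=1,d_2,\ldots,d_r\in\widetilde A$ with $\pi_f(d_i)\xi=\xi_i$.

By excision \cite[Proposition~2.2]{AAP}, there is a positive contraction $e\in A$ with $f(e)=1$ such that $p_e(x-f(x))p_e$ is as small as we wish for $x$ in any given finite subset of $\widetilde A$. Let $V$ be the row $(d_1p_e,\ldots,d_rp_e)$. We can thus make $V^*xV$ arbitrarily close to $k(x)\otimes p_e$ for $x=1,a,a^2$ with $a\in F$. Then $aV(h\otimes1)$ is arbitrarily close to $V(k(a)h\otimes1)$, because $h(k(a^2)-k(a)^2)h=0$. Consider the completely positive map
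\[
T\colon\overline{eDe}\to D,\qquad T(y)=V(h\otimes y)V^*=\sum_{i,j}h_{ij}d_iyd_j^* .
\]
For a suitable $e$, all contractions $y,y'\in\overline{eDe}$ and all $a\in F$ satisfy
\[
\|T(y)\|\leq1+\delta,\qquad\|[T(y),a]\|\leq2\delta,\qquad\|T(y)y'-yy'\|\leq\delta,
\]
together with $\|T(y)T(y')\|\leq\delta$ if $yy'=0$, and $\|(a-1)p_e\|\leq\delta$ if $f(a)=1$.

For $a\in F$ and $Q\in\Prim(A)$ with $\|a\|_Q=1$, there is a pure state $f$ that vanishes on $Q$ and has $f(a)=1$. The corresponding $e$ has $\|e\|_Q=1$. By compactness, we find finitely many such data $(f_\alpha,e_\alpha,d_{\alpha,i},T_\alpha)$ with the following property: whenever $a\in F$ and $Q$ is an ideal of $A$ with $\|a\|_Q=1$, some $\alpha$ has $f_\alpha(a)=1$ and $\|e_\alpha\|_Q\geq1/2$.

Apply Lemma~\ref{lma:separate} successively to all the elements $x=d_{\alpha,i}^*aa'd_{\beta,j}$ with $\alpha\neq\beta$ and $a,a'\in F\cup\{1\}$. We obtain $(e_\alpha,1/2)$-full elements $c_\alpha\in\overline{e_\alpha De_\alpha}$ for which all the products $p_{c_\alpha}xp_{c_\beta}$ are as small as we wish. By Proposition~\ref{prp:halving}, there are $(e_\alpha,1/2)$-full cones $\sigma_\alpha\colon M_K\to\her(c_\alpha)$. Put $\Psi_0=\sum_\alpha T_\alpha\sigma_\alpha$.

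For different $\alpha$, the summands and their commutators with $F$ are as nearly orthogonal on both sides as we wish. By the Cotlar--Stein lemma, we may therefore arrange that $\|\Psi_0\|\leq1+2\delta$, that $\|[\Psi_0(m),a]\|\leq3\delta\|m\|$ for $a\in F$, and that $\|\Psi_0(m)\Psi_0(m')\|\leq3\delta$ for orthogonal positive contractions $m,m'$. We may also arrange that $\|\sum_{\beta\neq\alpha}T_\beta\sigma_\beta(e_{11})p_{c_\alpha}\|\leq\delta$ for each $\alpha$. If $\delta\leq\eta/6$ is small enough, $\Psi_0$ is within $\eta/4$ of a cone $\Psi$, and (i) holds.

For (ii), take $\alpha$ as above for $Q=A\cap\ker\pi$. Then $\ker\pi\in\Omega(e_\alpha,1/2)$, so $\pi(\sigma_\alpha(e_{11}))$ fixes a unit vector $\zeta$. The estimates above give $\|\pi(a)\zeta-\zeta\|\leq\delta$ and $\|\pi(\Psi_0(e_{11}))\zeta-\zeta\|\leq2\delta$.
\end{proof}

\section{Central cones that are large in trace}\label{sec:trace}

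The goal of this section is Proposition~\ref{prp:trace}. Its proof rests on elements that behave, for all traces at once, like random variables independent of everything chosen before them. We start with one of small rank (Lemma~\ref{lma:spread}), improve it to a symmetry (Lemma~\ref{lma:symmetry}), and then to an approximately central Haar unitary (Lemma~\ref{lma:Haar}).

Let $D$ be separable and nuclear, let $a\in D_+$ be a twice divisible contraction, and put $H=\her(a)$. Let $T$ be the compact convex set of bounded traces on $H$ of norm at most one. These are exactly the restrictions of the traces on $D$ with $d_\tau(a)\leq1$. We write $\|x\|_2=\tau(x^*x)^{1/2}$. In the next four lemmas, \emph{all estimates are asserted for every $\tau\in T$}.

\begin{lma}\label{lma:spread}
Let $M\geq2$, let $F\subseteq H$ be finite, and let $\delta>0$. Then there is a positive contraction $p\in H$ such that
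\[
d_\tau(p)\leq4/M\quad\text{and}\quad|\tau(xp)-\tau(x)/M|\leq\delta\qquad(x\in F).
\]
\end{lma}
\begin{proof}
We may assume that $F$ consists of contractions in $\her(a_{3s})$ for some $s>0$. Let $g\in\her(a_{2s})$ be a positive contraction that acts as a unit on $F$. Fix $r$ with $M(2\sqrt{r+1}+1)/r\leq\delta$, and take a divisible $z$ with $r[z]\leq[a]$ and $[a_s]\leq(r+1)[z]$.

By \eqref{eq:witness}, there are $\gamma>0$ and $V_0,\ldots,V_r\in\overline{z_{3\gamma}D}$ with $\sum_iV_i^*V_i=g$. Let $e\in\her(z_{2\gamma})$ be a positive contraction with $eV_i=V_i$. For $x\in F$, put $x_i=V_ixV_i^*$. Apply Lemma~\ref{lma:HT} to these tuples, regarded in $D^{\mathrm{op}}$, to get unitaries $u_0,\ldots,u_r\in M_K$.

Only now do we divide $z$. Take $w$ with $(MK-1)[w]\leq[z]$ and $[z_\gamma]\leq MK[w]$. By \eqref{eq:witness}, there is a column $W$ of length $MK$, with entries in $\overline{wD}$, such that $W^*W=e$. Put
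\[
p_i=\frac1M\big(u_i^{k-l}\big)_{k,l=1}^M\in M_{MK}\quad\text{and}\quad p=\sum_{i=0}^rV_i^*W^*p_iWV_i.
\]
Each $p_i$ is a projection of rank $K$. Hence $0\leq p\leq g$, and
\[
d_\tau(p)\leq(r+1)Kd_\tau(w)\leq\frac{(r+1)K}{r(MK-1)}\leq\frac4M.
\]

Split $W$ into columns $W_1,\ldots,W_M$ of length $K$. Then
\[
\tau(xp)=\frac1M\sum_{k,l}\tau\Big(W_k^*\sum_iu_i^{k-l}W_lx_i\Big).
\]
The terms with $k=l$ contribute $\frac1M\sum_i\tau(ex_i)=\tau(x)/M$. For $k\neq l$, the operator $\xi\mapsto\sum_iu_i^{k-l}\xi x_i$ on $L^2(D,\tau)^K$ is the image of $\sum_ix_i\otimes u_i^{k-l}$ under a representation of $D^{\mathrm{op}}\otimes M_K$. Its norm is thus at most $2\sqrt{r+1}+1$. Since $\|W_k\|_2^2\leq\tau(e)\leq1/r$, these terms contribute at most $\delta$ in total.
\end{proof}

\begin{lma}\label{lma:symmetry}
Let $e\in H$ be a positive contraction, let $F\subseteq H$ be finite, and let $\delta>0$. Then there is a self-adjoint contraction $s\in\her(e)$ such that
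\[
\tau(e(1-s^2)e)\leq\delta\quad\text{and}\quad|\tau(xs)|\leq\delta\qquad(x\in F).
\]
\end{lma}
\begin{proof}
We may assume that $\delta<1$. Put $\gamma=\delta/2$, fix $M\geq8/\gamma^4$, and set $\kappa=\gamma^4/(8M^2)$. Fix $n>2/\kappa$ and put $\delta'=\gamma/(2n)$. Starting from $s_0=0$, define
\[
d_j=(1-s_j^2)e,\qquad\Delta_j=\tfrac12d_j(p_j-1/M)d_j^*,\qquad s_{j+1}=s_j+\Delta_j.
\]
Here $p_j$ is given by Lemma~\ref{lma:spread}, and is chosen so that $|\tau(x\Delta_j)|\leq\delta'$ for all $x\in F\cup\{s_j,e^2s_j\}$. Since $\pm\Delta_j\leq\frac12(1-s_j^2)\leq1\mp s_j$, each $s_j$ is a self-adjoint contraction in $\her(e)$. We claim that $s=s_n$ works. Clearly $|\tau(xs)|\leq n\delta'\leq\delta$ for $x\in F$.

Fix $\tau$, and suppose that $\|d_j\|_2\geq\gamma$. Then $c=d_j^*d_j$ satisfies $\tau(c^2)\geq\gamma^4$. Let $q\in\pi_\tau(H)''$ be the kernel projection of $c^{1/2}p_jc^{1/2}$, so that $\tau(1-q)\leq4/M$. We get
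\[
4\|\Delta_j\|_2^2=\|c^{1/2}p_jc^{1/2}-c/M\|_2^2\geq\frac{\|cq\|_2^2}{M^2}\geq\frac{\gamma^4-4/M}{M^2}\geq4\kappa.
\]
On the other hand, $\sum_{j<n}\|\Delta_j\|_2^2\leq\tau(s_n^2)+2n\delta'\leq2$. Hence $\|d_j\|_2<\gamma$ for some $j<n$, which may depend on $\tau$. For this $j$, we have $\tau(e(1-s_j^2)e)=\tau(ed_j)<\gamma$. Each later step increases this quantity by at most $2|\tau(e^2s_i\Delta_i)|\leq2\delta'$. Therefore $\tau(e(1-s^2)e)\leq2\gamma=\delta$.
\end{proof}

For a cone $\psi$, write $\psi^-=f_-(\psi)$ and $\psi^+=f_+(\psi)$, where $f_-(\lambda)=(2\lambda-1)_+$ and $f_+(\lambda)=\min\{1,2\lambda\}$. Then $\psi^+(1)$ acts as a unit on the range of $\psi^-$.

\begin{lma}\label{lma:convex}
Let $F\subseteq H$ be finite, let $k\in\NN$, and let $\delta>0$. Then there are finitely many cones $\psi_\alpha\colon E_\alpha\otimes M_k\to H$, elements $x_\alpha\in E_\alpha$ for $x\in F$, and numbers $\lambda_\alpha>0$ with sum one, such that
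\[
\sum_\alpha\lambda_\alpha\sum_{x\in F}\Big(\|x-\psi_\alpha^+(x_\alpha\otimes1)\|_2^2+\|(1-\psi_\alpha^-(1))x\|_2^2\Big)\leq\delta^2 .
\]
\end{lma}
\begin{proof}
Fix a nonzero $\tau\in T$. The algebra $H$ is nuclear and, as $a$ is divisible, it has no finite-dimensional representations. Thus $\pi_\tau(H)''$ is hyperfinite \cite{Con} and of type $\mathrm{II}_1$. It therefore has a unital finite-dimensional subalgebra $E\otimes M_k$ such that $E\otimes1$ almost contains $F$ in $\|\cdot\|_2$. By \cite[Lemma~1.1]{HKW}, the inclusion of $E\otimes M_k$ is a $\|\cdot\|_2$-limit of cones with values in $H$.

So, for each $\tau$, a single cone makes the inner sum smaller than $\delta^2$ at $\tau$. The inner sums are continuous affine functions on $T$, and the minimax theorem gives the required convex combination.
\end{proof}

\begin{lma}\label{lma:Haar}
Let $F\subseteq H$ be finite, let $L\in\NN$, and let $\delta>0$. Then there is a unitary $W\in1+H$ such that
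\[
\|[W,x]\|_2\leq\delta\quad\text{and}\quad|\tau(xW^l)|\leq\delta\qquad(x\in F,\ 1\leq|l|\leq L).
\]
\end{lma}
\begin{proof}
We may assume that $F$ consists of contractions. We first show that, for any such $F$ and any $\eps>0$, there is a self-adjoint $b\in H$ with
\begin{equation}\label{eq:moments}
\|[b,x]\|_2\leq3\eps,\quad|\tau(xb)|\leq\eps,\quad|\tau(x(1-b^2))|\leq2\eps,\quad\tau(b^4)\leq12\qquad(x\in F).
\end{equation}

Apply Lemma~\ref{lma:convex} with $k=1$ and tolerance $\eps$, and let $\alpha=1,\ldots,N$ be the indices. For each simple summand of $E_\alpha$, with matrix units $e_{ij}$, take $s$ from Lemma~\ref{lma:symmetry} for $e=\psi_\alpha^-(e_{11})$, and form $\sum_i\psi_\alpha^+(e_{i1})s\psi_\alpha^+(e_{1i})$. The sum $y_\alpha$ of these elements over all summands is a self-adjoint contraction that commutes with $\psi_\alpha^+(E_\alpha)$.

Put $h_\alpha=\psi_\alpha^-(1)$. Given any finite $G\subseteq H$ and $\delta'>0$, the elements $s$ can be chosen so that $|\tau(zy_\alpha)|\leq\delta'$ for $z\in G$ and $\|(1-y_\alpha^2)h_\alpha\|_2\leq\delta'$. For $x\in F$ we then have
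\[
\|[y_\alpha,x]\|_2\leq2\|x-\psi_\alpha^+(x_\alpha)\|_2\quad\text{and}\quad|\tau(x(1-y_\alpha^2))|\leq\|(1-h_\alpha)x\|_2+\delta'.
\]

Set $b_0=0$ and $b_\alpha=b_{\alpha-1}+\lambda_\alpha^{1/2}y_\alpha$, choosing the $y_\alpha$ in order. Writing $c=b_{\alpha-1}$, we let $G$ consist of $c$ and $c^3$, together with $x$, $xc$, $cx$ and $[x,[c,x]^*]$ for $x\in F$. Then every term that is linear in $y_\alpha$ in the following expansions is negligible. Up to errors that tend to zero with $\delta'$, uniformly in $\tau$, we obtain $\tau(xb_N)=0$, $\tau(b_\alpha^2)\leq1$, and
\begin{gather*}
\|[b_N,x]\|_2^2=\sum_\alpha\lambda_\alpha\|[y_\alpha,x]\|_2^2\leq4\eps^2,\\
|\tau(x(1-b_N^2))|=\Big|\sum_\alpha\lambda_\alpha\tau(x(1-y_\alpha^2))\Big|\leq\eps,\\
\tau(b_\alpha^4)-\tau(c^4)\leq6\lambda_\alpha\|c\|_2^2+4\lambda_\alpha^{3/2}\|c\|_2+\lambda_\alpha^2\leq11\lambda_\alpha.
\end{gather*}
Thus $b=b_N$ satisfies \eqref{eq:moments} when $\delta'$ is small.

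The rest is the usual proof of the central limit theorem. Fix $\beta>0$ with $\exp(-\beta^2/2)<\delta/3$. Take $n\geq L^2\beta^2$ with $2L^3\beta^3/\sqrt n<\delta/3$. Define $v_j=\exp(\mathrm i\beta b^{(j)}/\sqrt n)$ for $j=1,\ldots,n$ in order. Here $b^{(j)}$ satisfies \eqref{eq:moments} for $F$, for the elements $(v_i-1)/2$ with $i<j$, and for the elements $x'=xv_1^l\cdots v_{j-1}^l$ with $x\in F$ and $|l|\leq L$. Since $\tau(|b^{(j)}|^3)\leq12$, Taylor's formula gives
\[
\Big|\tau(x'v_j^l)-\Big(1-\frac{l^2\beta^2}{2n}\Big)\tau(x')\Big|\leq\frac{2L^3\beta^3}{n^{3/2}}+2\eps.
\]
Hence $|\tau(xv_1^l\cdots v_n^l)|\leq2\delta/3+2n\eps$ for $1\leq|l|\leq L$. Each $v_j$ commutes with $F$ and with the other $v_i$ to within $6\eps$ in $\|\cdot\|_2$. So $W=v_1\cdots v_n$ works when $\eps$ is small.
\end{proof}

\begin{prp}\label{prp:trace}
Let $D$ be separable and nuclear, and let $a_1,\ldots,a_n\in D_+$ be twice divisible contractions. Given a finite set $F\subseteq D$, $k\in\NN$ and $\delta>0$, there is a cone $\Phi\colon M_k\to D$ such that $\|[\Phi(m),x]\|\leq\delta\|m\|$ for $x\in F$ and $m\in M_k$, and
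\[
\tau\big(a_j^{1/2}(1-\Phi(1))a_j^{1/2}\big)\leq\delta\,d_\tau(a_j)
\]
for every $j$ and every trace $\tau$ on $D$.
\end{prp}
\begin{proof}
We begin with a single element $a$, with $H$ and $T$ as above. Let $J\subseteq H_\omega$ be the ideal of sequences $(x_i)_i$ with $\lim_\omega\sup_{\tau\in T}\|x_i\|_2=0$. By Lemma~\ref{lma:Haar}, there is a unitary $W=(W_i)_i\in1+H_\omega$ that commutes with $H$ modulo $J$ and satisfies
\[
\lim_{i\to\omega}\,\sup_{\tau\in T}\Big|\tau(xf(W_i))-\tau(x)\int f\Big|=0\qquad(x\in H,\ f\in C(\mathbb T)),
\]
where the integral is taken for the Haar probability measure.

Take the data of Lemma~\ref{lma:convex} for a finite set $G\subseteq H$ of contractions and a tolerance $\eps$. Choose pairwise orthogonal $f_\alpha\in C(\mathbb T,[0,1])$ with $(1-\eps)\lambda_\alpha\leq\int f_\alpha\leq\lambda_\alpha$. Then
\[
m\mapsto\sum_\alpha f_\alpha(W)\psi_\alpha^-(1\otimes m)
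\]
is a cone with values in $H_\omega/J$. Lift it to a sequence of cones $\Phi_i\colon M_k\to H$. Note that $\psi_\alpha^-(1\otimes m)$ commutes with $\psi_\alpha^+(x_\alpha\otimes1)$. It follows that, for $\omega$-most $i$,
\[
\|[\Phi_i(m),x]\|_2\leq3\eps\|m\|\quad\text{and}\quad|\tau(x(1-\Phi_i(1)))|\leq3\eps\qquad(x\in G,\ \tau\in T).
\]
Letting $G$ grow and $\eps\to0$, we obtain a cone $\Phi\colon M_k\to H_\omega$ that commutes with $H$ modulo $J$ and has $a^{1/2}(1-\Phi(1))a^{1/2}\in J$.

As in \cite[Proposition~4.6]{KR}, a quasicentral approximate unit and the $\eps$-test give a positive contraction $e\in J$ that commutes with $C=C^*(H,\Phi(M_k))$ and acts as a unit on $C\cap J$. Replacing $\Phi$ by $(1-e)\Phi$, we may assume that $\Phi$ commutes with $H$.

Next we pass from $H$ to $D$. Consider the contractions $u=XX^*$, where $X$ is a finite row over $\overline{Da}$. They form a convex set that contains an approximate unit of $\Id(a)$. So we may choose $u$ with $\|[u,x]\|\leq\delta/2$ for $x\in F$ and $\|a^{1/2}(1-u)a^{1/2}\|\leq\delta/2$. Since $X^*X$ is a matrix over $H$, the map $\Phi_u(m)=X(1\otimes\Phi(m))X^*$ is a cone in $D_\omega$.

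For $x\in F$, put $Y=(xX,-X)$ and $Z=(X,x^*X)$. Then $|Y|$ and $|Z|$ are matrices over $H$, so they commute with $1\otimes\Phi(m)$. Thus
\[
\|[x,\Phi_u(m)]\|=\|Y(1\otimes\Phi(m))Z^*\|\leq\|m\|\,\|YZ^*\|=\|m\|\,\|[x,u]\|.
\]
Moreover, $a^{1/2}\Phi_u(1)a^{1/2}=a^{1/2}ua^{1/2}\Phi(1)$. A suitable term in a lift of $\Phi_u$ now satisfies the required estimates when $d_\tau(a)\leq1$. The estimate for arbitrary $\tau$ follows by scaling.

Finally, for $a_1,\ldots,a_n$, apply this case successively in each coordinate, with tolerances tending to zero. We get cones $\Phi^{(1)},\ldots,\Phi^{(n)}$ in $D_\omega\cap D'$ with commuting ranges, where $\Phi^{(j)}$ is built for $a_j$. By Lemma~\ref{lma:join}, there is a cone $\Phi$ in $D_\omega\cap D'$ with $1-\Phi(1)\leq1-\Phi^{(j)}(1)$ for all $j$. A suitable term in a lift of $\Phi$ is as required.
\end{proof}

\section{Factorizing through \texorpdfstring{$A\otimes\Z$}{the Z-stabilization}}\label{sec:main}

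We now prove the main theorem. The cones of Proposition~\ref{prp:norm} provide infinitely many orthogonal central slots, and those of Proposition~\ref{prp:trace} leave a defect small enough to fit into them.

To place the defect in the slots, we use Gabe's theorem \cite[Theorem~3.3]{Gab} in the following form. Let $A$ be exact, and let $\varphi,\rho\colon A\to C$ be nuclear completely positive maps, with $\varphi$ of order zero. If $\rho(x)\in\Id(\varphi(x))$ for every $x\in A_+$, then $\rho$ is a point-norm limit of maps $x\mapsto\sum_{l=1}^Nc_l^*\varphi(x)c_l$ with $c_l\in C$.

\begin{thm}\label{thm:main}
Let $\theta_1\colon A\to A_1$ and $\theta_2\colon A_1\to D$ be almost divisible \stHom{s}, and let $\theta_3\colon D\to B$ be an almost unperforated \stHom{}. If $A$ is separable and $D$ is nuclear, then there is a \stHom{} $\Theta\colon A\otimes\Z\to B_\omega$ with $\Theta(x\otimes1)=\iota\theta_3\theta_2\theta_1(x)$ for all $x\in A$.
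\end{thm}
\begin{proof}
Almost divisibility of a map with separable domain is witnessed by countably many elements. Also, every separable subalgebra of $D$ lies in a separable nuclear one, and restrictions of $\theta_3$ remain almost unperforated. We may therefore assume that $A_1$ and $D$ are separable. Replacing $A$ by its image, we may further assume that $A\subseteq D$ and that all positive elements of $A$ are twice divisible in $D$. Write $\theta$ for $\theta_3$ and for the induced map $D_\omega\to B_\omega$. We may assume that $\theta(A)\neq0$. Fix $k\geq2$.

Let $\mathcal S$ be a countable dense set of positive contractions in $A$ that is closed under rational cut-downs. Enumerate the pairs $(b,\eps)$ with $b\in\mathcal S$ and $\eps>0$ rational. For the $j$-th pair, put $a_j'=b_\eps$ and $a_j=\min\{1,2b/\eps\}$. Let $F_n$ consist of $a_1,\ldots,a_n$ and the first $n$ elements of $\mathcal S$.

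\emph{Step 1: the slots.} Let $\Psi_n\colon M_k\otimes M_n\to D$ be given by Proposition~\ref{prp:norm} for $F_n$ and $\eta=1/(n+12)$. Put $y_n=\Psi_n^-(e_{11}\otimes e_{11})^2$. Let $j\leq n$, with corresponding pair $(b,\eps)$. If an irreducible representation $\pi$ of $D$ does not kill $b_{\eps/2}$, then $\|\pi(a_j)\|=1$, and so $\|\pi(a_jy_na_j)\|\geq1-6\eta>1/2$. Hence $b_{\eps/2}\in\Id((a_jy_na_j-1/2)_+)$. There is thus $N_n\in\NN$ such that
\[
[a_j']\leq N_n[(a_jy_na_j-1/2)_+]\qquad(j\leq n).
\]

\emph{Step 2: the defect.} Apply Proposition~\ref{prp:trace} to $a_1',\ldots,a_n'$, with $\delta=1/(2nN_n)$, for the finite set consisting of $F_n$ and the elements $\Psi_n^+(e_{ii'}\otimes1)$. Call the resulting cone $\Phi_n'$, and put $r_n=1-\Phi_n'(1)$. For $j\leq n$ and every trace $\tau$,
\[
2d_\tau\big((a_j'^{1/2}r_na_j'^{1/2}-1/n)_+\big)\leq d_\tau(a_j')/N_n\leq d_\tau\big((a_jy_na_j-1/2)_+\big).
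\]
By \eqref{eq:compare}, the corresponding Cuntz subequivalence holds in $B$. Because of the cut-down by $1/2$, there are $z_n\in B$ with $\|z_n\|\leq2$ and
\[
\|z_n^*\theta(a_jy_na_j)z_n-\theta(a_j'^{1/2}r_na_j'^{1/2})\|\leq2/n.
\]
The elements $y=(y_n)_n$ and $r=(r_n)_n$ commute with $A$, so $\theta(a_j'r)\precsim\theta(a_j^2y)$ in $B_\omega$. Letting $\eps\to0$, we get $\theta(br)\in\Id(\theta(by))$ for $b\in\mathcal S$. Every positive contraction $x\in A$ is a limit of elements of $\mathcal S$ that are Cuntz below $x$ in $A$. Therefore
\begin{equation}\label{eq:ideal}
\theta(xr)\in\Id(\theta(xy))\qquad(x\in A_+).
\end{equation}

\emph{Step 3: filling the defect.} For $l\in\NN$, let $v_l\in D_\omega\cap A'$ be given by the sequence $(\Psi_n^-(e_{11}\otimes e_{l1}))_{n\geq l}$. Then $v_l^*v_{l'}=\delta_{ll'}y$. The cones $(\Psi_n^+(-\otimes1))_n$ and $(\Phi_n')_n$ take values in $D_\omega\cap A'$ and have commuting ranges. Lemma~\ref{lma:join} gives a cone $\Phi\colon M_k\to D_\omega\cap A'$ such that
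\[
r':=1-\Phi(1)\leq r\quad\text{and}\quad\Phi(e_{11})v_l=v_l\qquad(l\in\NN).
\]

Define $\varphi,\rho\colon A\to B_\omega$ by $\varphi(x)=\theta(xy)$ and $\rho(x)=\theta(xr')$. Both maps are of order zero. They are nuclear, being compressions of a map that factors through $D$, and $A\subseteq D$ is exact. By \eqref{eq:ideal}, Gabe's theorem applies.

Given a finite set $F\subseteq A$, take $e$ far enough along an approximate unit of $A$. Choose $c_1,\ldots,c_N\in B_\omega$ such that $\sum_lc_l^*\varphi(-)c_l$ is close to $\rho$ on $\{e\}\cup e^{1/2}Fe^{1/2}$. Put $s=\sum_l\theta(e^{1/2}v_l)c_l$. Then $s^*s$ is close to the contraction $\rho(e)$, and the relations
\[
s^*\theta(x)s=\rho(x),\qquad s^*s\,\theta(x)=\rho(x),\qquad\theta(\Phi(e_{11}))s=s
\]
hold approximately for $x\in F$. By the $\eps$-test, some contraction $s\in B_\omega$ satisfies them exactly for all $x\in A$. Expanding $[\theta(x),s]^*[\theta(x),s]$, we see that $s$ commutes with $\theta(A)$.

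\emph{Step 4: conclusion.} In the unital \ca{} $(B_\omega\cap\theta(A)')/\Ann(\theta(A))$, we now have
\[
s^*s=1-\theta\Phi(1)\quad\text{and}\quad\theta\Phi(e_{11})s=s.
\]
By \cite[Proposition~5.1]{RW}, this algebra receives a unital \stHom{} from the dimension drop algebra $Z_{k,k+1}$. Given coprime $p$ and $q$, we can choose $k$ with $p\mid k$ and $q\mid k+1$, and then $Z_{p,q}$ maps unitally to $Z_{k,k+1}$. Multiplying by $\theta(A)$, we see that $\iota\theta|_A$ extends to a \stHom{} $A\otimes Z_{p,q}\to B_\omega$. Since $\Z$ is the closure of an increasing union of unital subalgebras of this form \cite{JS}, a last application of the $\eps$-test gives $\Theta$.
\end{proof}

As $A\otimes\Z$ is pure \cite{Ror04}, we obtain the answer to Question~\ref{qst:BV} in the nuclear setting.

\begin{cor}
Let $\theta\colon A\to B$ be a composition of three pure \stHom{s} between separable nuclear \ca{s}. Then $\iota\theta$ factors through a separable, nuclear, $\Z$-stable (hence pure) \ca{}.
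\end{cor}

For an almost divisible domain a single map suffices. This settles \cite[Question~3.9]{BV} for such domains.

\begin{cor}\label{cor:single}
Let $A$ be a separable nuclear \ca{} with almost divisible Cuntz semigroup, and let $\theta\colon A\to B$ be a \stHom{}. The following are equivalent:
\begin{itemize}
\item[(i)] $\theta$ is almost unperforated;
\item[(ii)] $\iota\theta$ extends to a \stHom{} $A\otimes\Z\to B_\omega$;
\item[(iii)] $\iota\theta$ factors through a pure \ca{};
\item[(iv)] $\theta$ is pure.
\end{itemize}
\end{cor}
\begin{proof}
For (i)$\Rightarrow$(ii), apply Theorem~\ref{thm:main} with $\theta_1=\theta_2=\mathrm{id}_A$. The implication (iii)$\Rightarrow$(iv) is \cite[Example~3.3 and Lemma~3.7]{BV}. The remaining two are immediate.
\end{proof}

\begin{rmk}
The second division is used in exactly two places, Lemmas~\ref{lma:perturb} and \ref{lma:spread}. In both, a small piece $z$ must be fixed before Lemma~\ref{lma:HT} determines the number of parts into which it is to be divided.
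\end{rmk}

Two maps suffice at the level of Cuntz semigroups \cite[Theorem~5.7]{BV}, and our argument does not decide the following.

\begin{qst}
Does Theorem~\ref{thm:main} remain true with one almost divisible map in place of two?
\end{qst}

\end{document}
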